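\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Ga}{\Gamma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Commutators and a Noether bound]{Commutators and a Noether bound for Hopf cocycle deformations}
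\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a Hopf algebra of dimension $n$ over an algebraically closed field. In characteristic zero, Meir showed that the cocycle deformations of $H$ are parametrized by an affine variety, and gave an infinite set of generators for its coordinate ring. We show that in every characteristic this ring consists of the coinvariants of an algebra generated by $n^2$ explicit commutators. When $n$ is invertible in the field, we prove that the ring is generated by the traces of products of $2n$ commutators. This bound is optimal up to a constant factor, and it can fail when the characteristic divides $n$. For semisimple Hopf algebras in characteristic zero we obtain a logarithmic bound. We also give a pointed Hopf algebra of dimension 16 whose variety of cocycle deformations is singular, which disproves a conjecture of Meir.
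\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and let $H$ be a Hopf algebra over $K$ of finite dimension $n$. Twisting the product of $H$ by an invertible 2-cocycle $\alpha$ gives an $H$-comodule algebra ${}^{\alpha}H$, with product $x\cdot y=\alpha(x_1,y_1)x_2y_2$. The comodule algebras obtained in this way are the \emph{cocycle deformations} of $H$. They are exactly the nonzero comodule algebras $W$ for which
\[M:W\ot W\to W\ot H,\qquad x\ot w\mapsto xw_0\ot w_1,\]
is bijective. We write $X_H$ for the set of their isomorphism classes. This set also classifies the fiber functors on the category of $H$-comodules, and the twists of $H^*$ up to gauge equivalence. For a group algebra $KG$ it is $H^2(G,K^\times)$.

Meir \cite[Theorem 1.1]{Meir} proved that in characteristic zero $X_H$ is an affine variety, and that $K[X_H]$ is generated by the \emph{basic invariants}
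\begin{equation}\label{eq:basic}
c(l,\sigma,f,h(1),\dots,h(l))=\Tr_W\big(m^lL_\sigma T(h(1),\dots,h(l))A_f\big).
\end{equation}
Here $l\geq 0$, $\sigma\in S_{l+1}$, $f\in H^*$ and $h(i)\in H$; the operators are recalled in Section \ref{sec:prelim}. His theorem gives no bound on $l$, so it does not say when a comparison of two cocycles may stop. The general degree bounds for reductive groups \cite{Derksen} are exponential in the dimension of the group, which here is $n^2$, and we know of no better bound for $K[X_H]$ in the literature. The proof in \cite{Meir} also depends on the complete reducibility of $GL_n$-modules, and so does not apply in positive characteristic.

The purpose of this paper is to obtain a bound linear in $n$, and to treat all characteristics. The model is Miller's description of the Schur multiplier of a group by relations among commutators \cite{Miller}. For $h\in H$ write $M^{-1}(1\ot h)=h^{[1]}\ot h^{[2]}$. For $h,k\in H$ define the \emph{commutator}
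\[[h,k]=h^{[1]}k^{[1]}h^{[2]}k^{[2]}\in W.\]
In a twisted group algebra with basis $\{U_g\}$ this is $U_h^{-1}U_k^{-1}U_hU_k$. We regard $[h,k]$ as a function which assigns to every $W$ an element of $W$. The span $C$ of these functions has dimension at most $n^2$ and contains $[1,1]=1$. Hence the spaces $C^g$, spanned by the products of $g$ commutators, increase with $g$. By the trace $\tr(w)$ and the characteristic polynomial of $w\in W$ we mean those of right multiplication by $w$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $H$ be a Hopf algebra of dimension $n$ over an algebraically closed field $K$ of any characteristic.
\begin{enumerate}
\item The set $X_H$ is an affine variety. Its regular functions are exactly the noncommutative polynomials in the commutators which take a scalar value in every $W$. The coefficients of the characteristic polynomials of the elements of $C^{2n}$ separate the points of $X_H$, and $K[X_H]$ is finite over the subalgebra which they generate.
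\item If $n\neq0$ in $K$, then $K[X_H]$ is generated by the functions
\begin{equation}\label{eq:traces}
\tr\big([h(1),k(1)]\cdots[h(g),k(g)]\big),\qquad g=2n,
\end{equation}
where the $h(i)$ and $k(i)$ run over a basis of $H$. It is also generated by the basic invariants with $l=4n$, $f=\ep$, and a single explicit permutation $\sigma$.
\item If $K$ has characteristic zero and $H$ is semisimple, then in \eqref{eq:traces} one may take any $g$ with $4^g>n$.
\end{enumerate}
\end{theorem}

Part (2) says that one multilinear form embeds $X_H$ in $(H^*)^{\ot 4n}$ as a closed subvariety. It is an analogue of Noether's bound for finite groups, in the coprime form due to Fleischmann and Fogarty \cite{Fleischmann,Fogarty}. The next proposition shows that the linear growth in Part (2) cannot be improved, and that its hypothesis cannot be dropped. The same examples disprove \cite[Conjecture 6.1]{Meir}, according to which $X_H$ is a disjoint union of affine spaces when $H$ is pointed.

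\begin{proposition}\label{prop:examples}\leavevmode
\begin{enumerate}
\item In characteristic zero, for every $n$ divisible by $4$ there is a pointed Hopf algebra of dimension $n$ such that $X_H\cong\mathbb{A}^1$ and all basic invariants with $l<n/2$ are constant.
\item In characteristic zero there is a pointed Hopf algebra of dimension $16$ with $X_H\cong\mathbb{A}^3/\{\pm1\}$. In particular, $X_H$ is singular.
\item In characteristic $p>2$ there is a Hopf algebra of dimension $4p$ with infinitely many non-isomorphic cocycle deformations on which all basic invariants vanish.
\end{enumerate}
\end{proposition}

We use several ideas from earlier work. The construction of $X_H$ as a quotient by $GL_n$ is Meir's, and by Haboush's theorem \cite{Haboush} it carries over to positive characteristic. What is new in Part (1) is the description of the functions. Commutators inside $H$ itself were studied by Cohen and Westreich \cite{CW} for semisimple $H$, and by Wang and Li \cite{WL} for unimodular $H$. Our rules for moving commutators are versions for $W$ of those in \cite{CW}. Tensoring with a large Steinberg module to split an extension goes back to Haboush; we use it in the manner of Coulembier, Entova-Aizenbud and Heidersdorf \cite{CEH}. The local step in Part (2) uses a slice as in \cite{Luna}, together with Benson's proof of the Fleischmann--Fogarty bound (see \cite{DK}). Part (3) adapts the formula of Frobenius for products of commutators, as used for groups by Gallagher \cite{Gallagher} and extended to semisimple Hopf algebras in \cite{CW}.

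Section \ref{sec:prelim} collects the results which we quote. We prove Part (1) of Theorem \ref{thm:main} in Section \ref{sec:cov}, Part (2) in Section \ref{sec:inv}, and Part (3) in Section \ref{sec:ss}. Proposition \ref{prop:examples} is proved in Section \ref{sec:ex}, and Section \ref{sec:q} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cocycle deformations and commutators}
General references are \cite{Montgomery,Schauenburg} and \cite[Section 2]{Meir}. Let $W$ be a cocycle deformation, with coaction $\rho(w)=w_0\ot w_1$. Its coinvariants are the scalars. The operators $A_f(w)=w_0f(w_1)$, for $f\in H^*$, make $W$ an $H^*$-module algebra. A subspace of a comodule is called \emph{stable} if it is preserved by all the $A_f$.

Put $T=M^{-1}$ and $\tau(h)=T(1\ot h)=h^{[1]}\ot h^{[2]}$. We call $h^{[1]}$ and $h^{[2]}$ the \emph{legs} of $\tau(h)$. We have $T_h(w):=T(w\ot h)=wh^{[1]}\ot h^{[2]}$. In \eqref{eq:basic},
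\[T(h(1),\dots,h(l))=(\mathrm{id}^{\ot (l-1)}\ot T_{h(l)})\cdots(\mathrm{id}\ot T_{h(2)})T_{h(1)},\]
the operator $L_\sigma$ permutes the factors of $W^{\ot (l+1)}$, and $m^l$ multiplies them. The following identities are standard \cite{Schauenburg}:
\begin{gather}
h^{[1]}h^{[2]}=\ep(h),\qquad w_0(w_1)^{[1]}\ot (w_1)^{[2]}=1\ot w,\label{eq:t1}\\
(A_f\ot A_{f'})\tau(h)=f(S(h_1))f'(h_3)\,\tau(h_2),\label{eq:t2}\\
\tau(hk)=k^{[1]}h^{[1]}\ot h^{[2]}k^{[2]}.\label{eq:t3}
\end{gather}
By \eqref{eq:t3}, the formula $x\tl h=h^{[1]}xh^{[2]}$ defines a right action of $H$, the Miyashita--Ulbrich action. For $x,w\in W$ we have
\begin{equation}\label{eq:move}
xw=w_0(x\tl w_1),\quad wx=(x\tl S^{-1}(w_1))w_0,\quad x\tl h=x_0[x_1,h].
\end{equation}
The first and third equations follow from \eqref{eq:t1}. The second follows by applying the first to its right hand side.

Fix a nonzero $\la\in H^*$ with $h_1\la(h_2)=\la(h)1$. Then $A_\la(w)$ is a scalar, denoted $\la_W(w)$. Since $\la$ is a Frobenius form and $S$ is bijective, there is $t\in H$ with $\la(hS(t))=\ep(h)$ for all $h$. By \eqref{eq:t1} and \eqref{eq:t2},
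\begin{equation}\label{eq:dual}
\la_W(wt^{[1]})\,t^{[2]}=w_0(t_2)^{[1]}(t_2)^{[2]}\la(w_1S(t_1))=w.
\end{equation}
Hence the map $\iota:W^*\to W$, $\varphi\mapsto t^{[1]}\varphi(t^{[2]})$, is bijective, and
\begin{equation}\label{eq:iota}
\varphi(w)=\la_W(w\,\iota(\varphi)).
\end{equation}

We need the following special case of a theorem of Skryabin.

\begin{theorem}[\cite{Skryabin}]\label{thm:skryabin}
Let $D$ be a finite dimensional comodule algebra over a finite dimensional Hopf algebra, over any field. Assume that $D$ has no nonzero nilpotent stable ideal. Then $D$ is self-injective, and it is a direct product of comodule algebras which have no nonzero proper stable ideals.
\end{theorem}

\begin{lemma}\label{lem:simple}
A stable unital subalgebra $D\subseteq W$ has no stable right ideals other than $0$ and $D$. In particular, every homomorphism of comodule algebras between two cocycle deformations is bijective.
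\end{lemma}
\begin{proof}
Let $P\ne0$ be a stable right ideal of $D$, and let $0\neq w\in P$. By \eqref{eq:t1}, $1\ot w\in PW\ot W$, so $PW=W$. It follows that $P$ is not nilpotent. By Theorem \ref{thm:skryabin}, $D$ is self-injective, so there is a left $D$-linear retraction $W\to D$. Applying it to $PW=W$ gives $P=D$.
\end{proof}

The next lemma refines \cite[Lemma 2.1]{Meir}.

\begin{lemma}\label{lem:aut}
The automorphism group scheme $G$ of the comodule algebra $W$ is finite, of order dividing $n$. If $n\neq0$ in $K$, then $G$ is reduced and $\dim W^G=n/|G|$.
\end{lemma}
\begin{proof}
Write $W={}^\alpha H$. Let $L$ be the Hopf algebra with the coalgebra structure of $H$ and the product $\alpha(x_1,y_1)x_2y_2\alpha^{-1}(x_3,y_3)$. For a commutative algebra $K'$, the $K'$-linear comodule endomorphisms of $K'\ot W$ are the maps $x\mapsto\nu(x_1)x_2$ with $\nu:H\to K'$ linear. Such a map is an algebra automorphism exactly when $\nu:L\to K'$ is an algebra map. So $G$ is represented by the largest commutative quotient of $L$. This is a quotient Hopf algebra, and its dimension divides $n$ by the Nichols--Zoeller theorem \cite[Chapter 3]{Montgomery}.

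A finite group scheme of invertible order is reduced. In that case $G$ acts on $W$ through the group-like elements of $L^*$. Now $W$ is free of rank one over $L^*$, and $L^*$ is free over the span of its group-like elements, again by Nichols--Zoeller. So $W$ is a free $KG$-module.
\end{proof}

\subsection{Invariant theory}\label{sub:git}
Put $V=K^n$ and $\Ga=GL(V)$. All $\Ga$-modules are rational, and varieties may be reducible. We use three results which hold in every characteristic.

The first is due to Nagata, Mumford and Haboush (see \cite[Chapter 3]{Newstead}). If $\Ga$ acts on an affine variety $Y$ with closed orbits, then $K[Y]^\Ga$ is finitely generated and its maximal ideals correspond to the orbits. Moreover, $(K[Y]\ot V)^\Ga$ is a finite $K[Y]^\Ga$-module.

The second is the first fundamental theorem for tensors \cite{DP}. The space $\Hom_\Ga(V^{\ot a},V^{\ot b})$ is zero for $a\ne b$, and is spanned by permutations for $a=b$. Hence every $\Ga$-linear map between tensor products of copies of $V$ and $V^*$ is a linear combination of maps which tensor with copies of $\mathrm{id}_V$, contract, and permute factors.

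The third is Shirshov's theorem \cite[Section 4.2]{Rowen}. Suppose that an algebra over a commutative ring is finitely generated and satisfies the standard identity of degree $n+1$. If all words of length at most $n+1$ in the generators are integral, then the algebra is a finite module. Note that an algebra spanned by $n$ elements over its center satisfies this identity, and so do its subrings.

The following lemma will replace complete reducibility.

\begin{lemma}\label{lem:steinberg}
For every finite dimensional $\Ga$-module $Q$ there are $d\geq1$ and a nonzero direct summand $\Sigma$ of $V^{\ot d}$ such that $H^1(\Ga,Q\ot\End(\Sigma))=0$.
\end{lemma}
\begin{proof}
In characteristic zero, or if $n=1$, take $\Sigma=V$. Otherwise let $p$ be the characteristic, and put $\mu=(p^r-1)(n-1,\dots,1,0)$. Choose $r\geq 1$ so large that $\mu+\nu$ is dominant for all weights $\nu$ of $Q$. Let $\Sigma$ be the Steinberg module of highest weight $\mu$. It is both the Weyl module $\Delta(\mu)$ and the induced module $\nabla(\mu)$ \cite[II.3.18]{Jantzen}, so it is the indecomposable tilting module of highest weight $\mu$. The indecomposable summands of $V^{\ot d}$ are the tilting modules whose highest weights are the $p$-regular partitions of $d$ with at most $n$ parts \cite{Donkin,Erdmann}. The parts of $\mu$ are distinct, so $\Sigma$ is such a summand.

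By the tensor identity and Kempf's vanishing theorem, $Q\ot\nabla(\mu)$ has a filtration with quotients $\nabla(\mu+\nu)$. Therefore $\Ext^1_\Ga(\Delta(\mu),Q\ot\nabla(\mu))=0$ by \cite[II.4.13]{Jantzen}.
\end{proof}

We write $e\in\End(V^{\ot d})$ for a $\Ga$-linear projection onto $\Sigma$, and identify $\End(\Sigma)$ with $e\End(V^{\ot d})e$.

\section{The algebra of covariants}\label{sec:cov}

\subsection{The variety $X_H$}
Consider the $\Ga$-module
\[\A=V\oplus\Hom(V\ot V,V)\oplus\Hom(V,V\ot H)\oplus\Hom(H,V\ot V).\]
Let $Y\subseteq\A$ be the set of all $y=(1,m,\rho,\tau)$ such that $(V,1,m,\rho)$ is a comodule algebra $W_y$ and $w\ot h\mapsto(w\ot1)\tau(h)$ is inverse to $M$. This is a closed subvariety preserved by $\Ga$. It is isomorphic to the variety used in \cite{Meir}, where $T$ is recorded instead of $(1,\tau)$; the unit is recovered from $T(w\ot1)=w\ot1$.

The orbits of $\Ga$ in $Y$ are the isomorphism classes of cocycle deformations. By Lemma \ref{lem:aut} they all have dimension $n^2$, so they are all closed. Thus $X_H$ is the affine variety with coordinate ring
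\[R=K[X_H]=B^\Ga,\qquad B=K[Y].\]

Let $\W=B\ot V$ be the space of regular maps $Y\to V$. It is a comodule algebra over $B$, where the operations at the point $y$ are those of $W_y$. The \emph{algebra of covariants} is the stable subalgebra $E=\W^\Ga$ of equivariant maps. Its coinvariants are the covariants with scalar values, and we identify them with $R$. The algebra $E$ is a finite $R$-module, and hence a finitely generated algebra.

The commutators lie in $E$. Let $E_0$ be the subalgebra which they generate. By \eqref{eq:t2} the spaces $C$ and $E_0$ are stable, so \eqref{eq:move} gives
\begin{equation}\label{eq:MU}
C\tl H\subseteq C^2,\qquad E_0\tl H\subseteq E_0.
\end{equation}
Our aim is to show that $E=E_0$.

\subsection{Elementary tensors}
Take $h(1),\dots,h(s)\in H$. Distribute the $2s$ legs of $\tau(h(1))\ot\cdots\ot\tau(h(s))$ into $j\geq1$ ordered lists, which may be empty, and multiply out each list. This gives a map $Y\to V^{\ot j}$. We call a $K$-linear combination of such maps \emph{elementary}. A map from $Y$ to a nonempty tensor product of copies of $V$ and $V^*$ is called elementary if it becomes so when $\iota$ is applied to each copy of $V^*$.

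Elementary maps are closed under tensor products, permutation of factors, and multiplication of two factors. By \eqref{eq:t2} they are closed under applying $A_f$ to a factor. They are also closed under every contraction which leaves at least one factor. Indeed, by \eqref{eq:iota} such a contraction amounts to multiplying two factors, applying $A_\la$, and multiplying the resulting scalar into a remaining factor.

The tensors $1$ and $\tau(h)$ are elementary by definition. So are $\mathrm{id}_V$, $A_f$ and $m$, since $\iota$ turns them into
\[\tau(t),\qquad t^{[1]}\ot A_f(t^{[2]}),\qquad t^{[1]}\ot t'^{[1]}\ot t^{[2]}t'^{[2]},\]
where $t'$ is a second copy of $t$.

\begin{lemma}\label{lem:reorder}
Every elementary map $Y\to V$ belongs to $E_0$.
\end{lemma}
\begin{proof}
Fix $s$. For an ordering $\omega$ of the $2s$ legs, let $N_\omega$ be the span of their products in this order, as the $h(i)$ vary. Suppose that $\omega'$ is obtained from $\omega$ by exchanging two adjacent legs. Let $\{b_i\}$ and $\{f^i\}$ be dual bases of $H$ and $H^*$. For any four elements of a cocycle deformation, \eqref{eq:move} gives
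\[u\,x\,w\,v=\sum_{i,j,k}u\,A_{f^j}(w)A_{f^i}(x)A_{f^k}(v)\cdot\big([b_i,b_j]\tl b_k\big).\]
Let $x,w$ be the two legs, and let $u,v$ be the products of the legs before and after them. By \eqref{eq:t2} and \eqref{eq:MU} we get $N_\omega\subseteq N_{\omega'}E_0$. After finitely many exchanges we reach an ordering in which every $h(i)^{[1]}$ is immediately followed by $h(i)^{[2]}$. For that ordering the span is $K$, by \eqref{eq:t1}.
\end{proof}

For $d\geq1$ and a tuple $\mathbf f=(f(2),\dots,f(2d))$ of elements of $H^*$, define a $\Ga$-linear map $\psi_{\mathbf f}:\End(V^{\ot d})\to\W$ as follows. At the point $y$, use $\iota$ to identify $\End(V^{\ot d})$ with $W_y^{\ot 2d}$, and then apply
\[x(1)\ot\cdots\ot x(2d)\mapsto x(1)A_{f(2)}(x(2))\cdots A_{f(2d)}(x(2d)).\]
These are the components of the injection $W_y^{\ot 2d}\to W_y\ot H^{\ot(2d-1)}$ obtained by applying $M$ repeatedly. Consequently,
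\begin{equation}\label{eq:nozero}
\text{for }e\neq0\text{ the maps }\psi_{\mathbf f}(e)\text{ have no common zero in }Y.
\end{equation}

\subsection{Generation by commutators}

\begin{lemma}\label{lem:unit}
Let $\cc$ be a stable right ideal of $E$ whose elements have no common zero in $Y$. Then $\cc=E$.
\end{lemma}
\begin{proof}
Let $y\in Y$. Lemma \ref{lem:simple}, applied to the image of $E$ in $W_y$, gives $b\in\cc$ with $b(y)=1$. The characteristic polynomial of $b$ has coefficients in $R$. By the Cayley--Hamilton theorem its constant term lies in $bE\subseteq\cc$, and this term does not vanish at $y$. So the ideal $\cc\cap R$ is contained in no maximal ideal of $R$.
\end{proof}

\begin{theorem}\label{thm:cov}
In every characteristic, $E$ is generated by the commutators.
\end{theorem}
\begin{proof}
Choose algebra generators $a_1=1,a_2,\dots,a_s$ of $E$. For some $j$, they are all restrictions of polynomial maps $\A\to V$ of degree at most $j$. Put $\mathcal T=(K\oplus\A)^{\ot j}$, and let $N\subseteq\mathcal T$ be the submodule spanned by the vectors $(1,y)^{\ot j}$ with $y\in Y$. There is a unique linear map $\tilde a_i:N\to V$ such that $a_i(y)=\tilde a_i((1,y)^{\ot j})$. By uniqueness it is $\Ga$-linear.

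Apply Lemma \ref{lem:steinberg} to $Q=\Hom(\mathcal T/N,V)$. We get $\Sigma$ and $e$ such that $\Ext^1_\Ga(\mathcal T/N,V\ot\End(\Sigma))=0$. Hence each map $x\mapsto\tilde a_i(x)\ot e$ extends from $N$ to a $\Ga$-linear map
\[\mathcal T\to V\ot\End(V^{\ot d}).\]
The module $\mathcal T$ is a direct sum of tensor products of copies of $V$ and $V^*$. The components of $(1,y)^{\ot j}$ are tensor products of the structure tensors $1$, $m$, $A_f$ and $\tau(h)$. The first fundamental theorem therefore shows that $y\mapsto a_i(y)\ot e$ is elementary.

Suppose that $a\ot e$ and $a'\ot e$ are elementary. Multiplying the first factors and composing the second ones shows that $aa'\ot e^2=aa'\ot e$ is elementary. So $a\ot e$ is elementary for \emph{every} $a\in E$, with the same $e$. It follows that $\psi_{\mathbf f}(e)a$ is elementary, and hence lies in $E_0$ by Lemma \ref{lem:reorder}. In other words, all the covariants $\psi_{\mathbf f}(e)$ belong to the right ideal
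\[\cc=\{b\in E: bE\subseteq E_0\}.\]
This right ideal is stable, because $A_f(b)a=A_{f_1}(b\,A_{S(f_2)}(a))$. By \eqref{eq:nozero} and Lemma \ref{lem:unit} it contains $1$. Thus $E=E_0$.
\end{proof}

\begin{lemma}\label{lem:sep}
If $W_y\not\cong W_{y'}$, there is $a\in C^{2n-1}$ with $a(y)=1$ and $a(y')=0$.
\end{lemma}
\begin{proof}
Some element of $R\subseteq E$ has these two values. The images of $K=C^0\subseteq C^1\subseteq\cdots$ in $W_y\times W_{y'}$ increase strictly until they become constant. By Theorem \ref{thm:cov} their union is the image of $E$. Since $\dim(W_y\times W_{y'})=2n$, this union is the image of $C^{2n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The description of $R$ follows from Theorem \ref{thm:cov}. The determinants of the elements in Lemma \ref{lem:sep} separate points. Let $R_1\subseteq R$ be generated by the coefficients of the characteristic polynomials of the elements of $C^{2n}$. All words of length at most $n+1$ in a basis of $C$ are integral over $R_1$. By Shirshov's theorem $E$ is finite over $R_1$. So the finitely generated algebra $R$ is integral, and hence finite, over $R_1$.
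\end{proof}

\section{Generators for the algebra of invariants}\label{sec:inv}

In this section we assume that $n\neq0$ in $K$. The trace $\tr:\W\to B$ is $B$-linear and $\Ga$-linear, and $\tr(1)=n$. Hence $R=\tr(E)$. Let $R_0$ be the subalgebra generated by $\tr(C^{2n})$. By Lemma \ref{lem:sep} it separates the points of $X_H$. We will show that it also separates tangent vectors, and that $R$ is finite over it.

\subsection{Tangent vectors}

\begin{lemma}\label{lem:exact}
Taking $\Ga$-invariants is exact on $B$-modules with a compatible $\Ga$-action.
\end{lemma}
\begin{proof}
We show that $H^1(\Ga,N)=0$ for every such module $N$. A given class comes from a finite dimensional $\Ga$-submodule $Q\subseteq N$. Choose $\Sigma$ and $e$ for $Q$ as in Lemma \ref{lem:steinberg}. The elements $\psi(e)$, for $\psi\in\Hom_\Ga(\End(\Sigma),\W)$, form a stable right ideal of $E$. By \eqref{eq:nozero} and Lemma \ref{lem:unit}, there is a $\psi$ with $\psi(e)=1$. The inclusion of $Q$ in $N$ is then the composite of the $\Ga$-linear maps
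\[Q\to Q\ot\End(\Sigma)\to N,\qquad q\mapsto q\ot e,\quad q\ot x\mapsto n^{-1}\tr(\psi(x))\,q.\]
The middle term has zero $H^1$, so the class vanishes.
\end{proof}

Fix $y\in Y$, with stabilizer $G$. Let $I\subseteq B$ be the ideal of the orbit $\Ga y$, and let $\m=I\cap R$ be the corresponding maximal ideal of $R$.

\begin{lemma}\label{lem:nil}
We have $I^{|G|}\subseteq\m B$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:aut} the stabilizer is reduced and has invertible order. So $\Ga/G\cong\Ga y$, and the tangent space of $\Ga y$ at $y$ has a $G$-invariant complement $N$ in $\A$. The action map $\Ga\times^G(y+N)\to\A$ is \'etale along $\Ga\times^G\{y\}$, since its differential there is bijective.

The scheme $Z=\Spec(B/\m B)\subseteq\A$ is supported on $\Ga y$. By transversality, $y$ is an isolated point of the scheme $Z\cap(y+N)$. Let $D$ be its local ring there, and let $\mathfrak n$ be the maximal ideal of $D$. By base change, the map $\Ga\times^G\Spec D\to Z$ is \'etale. It is an isomorphism on the reduced subschemes, so it is an isomorphism. Thus
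\[B/\m B\cong(K[\Ga]\ot D)^G.\]
The image of $I$ is nilpotent, so it lies in $K[\Ga]\ot\mathfrak n$. By Lemma \ref{lem:exact} we have $D^G=(B/\m B)^\Ga=K$, and so $\mathfrak n^G=0$.

It remains to show that $\mathfrak n^{|G|}=0$. We follow Benson's argument. Take elements $x_s\in\mathfrak n$ indexed by $s\in G$. For every $r\in G$ we have $\prod_s(x_s-rs(x_s))=0$, since the factor with $s=r^{-1}$ vanishes. Expanding and summing over $r$ gives
\[\sum_{P\subseteq G}(-1)^{|P|}\prod_{s\notin P}x_s\cdot\sum_{r\in G}r\Big(\prod_{s\in P}s(x_s)\Big)=0.\]
For $P\neq\emptyset$ the inner sum lies in $\mathfrak n^G=0$. Therefore $|G|\prod_sx_s=0$.
\end{proof}

\begin{proposition}\label{prop:tangent}
We have $R=\tr(C^{2n-1})+\m^2$.
\end{proposition}
\begin{proof}
Let $J$ be the kernel of the evaluation map $E\to W_y$. A covariant which vanishes at $y$ vanishes on $\Ga y$, so $J\subseteq I\W$. Put $r=|G|+1$. By Lemma \ref{lem:nil}, $J^r\subseteq\m I\W$, and so
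\[\tr(J^r)\subseteq(\m I)^\Ga=\m^2.\]
For the equality, apply Lemma \ref{lem:exact} to the surjection $I\oplus\cdots\oplus I\to\m I$ defined by generators of $\m$.

The image of $E$ in $W_y$ lies in $W_y^G$, which has dimension $s=n/|G|$. As in Lemma \ref{lem:sep}, this image is already the image of $C^{s-1}$. Hence $C^s=C^{s-1}+(J\cap C^s)$. Raising this to the power $r$ gives
\[C^{sr}\subseteq C^{sr-1}+J^r.\]
Since $J^r$ is an ideal, induction and Theorem \ref{thm:cov} give $E=C^{sr-1}+J^r$. Now $sr-1=n+s-1\leq2n-1$, and the result follows by taking traces.
\end{proof}

\subsection{Finiteness}

\begin{proposition}\label{prop:finite}
The algebra $R$ is a finite $R_0$-module.
\end{proposition}
\begin{proof}
It is enough to show that $R$ is integral over $R_0$. Since $B$ is reduced, this can be checked modulo each minimal prime $\mathfrak q$ of $B$. Let $F$ be an algebraic closure of the fraction field of $B/\mathfrak q$, and let $\Ow$ be a valuation ring of $F$ which contains the image of $R_0$. By the valuative criterion for integrality, we must show that $\Ow$ contains the image of $R$. Write $\kappa$ for the residue field of $\Ow$. We work in the cocycle deformation $W_F=F\ot_B\W$, and use the same symbols for covariants and for their images in $W_F$.

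\emph{Step 1: an order of rank at most $n$.}
Let $U$ be the span of $C\tl H$. By \eqref{eq:MU} we have $C\subseteq U\subseteq C^2$. The space $U$ is stable by \eqref{eq:t2}, and $U\tl H\subseteq U$. Fix a basis of $U$ which contains $1$. For every word in this basis of length $j$, where $1\le j\le n+1$, take a $j$-th root of each of its nonzero eigenvalues on $W_F$. Among these finitely many roots let $\pi^{-1}$ be one of minimal valuation. Then $\pi\in\Ow$, since $1$ is one of the roots.

Let $\La$ be the unital $\Ow$-subalgebra of $W_F$ generated by $\pi U$. By the choice of $\pi$ and Shirshov's theorem, $\La$ is a finite $\Ow$-module. It is torsion free, so it is free of rank at most $n$. It is also stable, so $\bar\La=\kappa\ot_\Ow\La$ is a comodule algebra of dimension at most $n$ over $\kappa$. Let $P\subseteq\bar\La$ be the span of the images of the nonempty products of elements of $\pi U$. This is a stable ideal, and $\bar\La=\kappa+P$.

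The ideal $P$ is not nilpotent. Indeed, one of these products has an eigenvalue which is a unit of $\Ow$. On the other hand, an element of $\La$ which maps to zero in $\bar\La$ is a nonunit multiple of an integral element, so it has no such eigenvalue.

\emph{Step 2: $P=\bar\La$.}
For $u\in U$ and $x\in\La$, Equation \eqref{eq:move} gives
\[(\pi u)x=x_0\,\pi(u\tl x_1),\qquad x(\pi u)=\pi(u\tl S^{-1}(x_1))\,x_0.\]
Hence $PQ=QP$ for every stable ideal $Q$ of $\bar\La$.

Suppose that $P\neq\bar\La$. Then $P$ has codimension one, so it contains the largest nilpotent stable ideal $\mathfrak r$. By Theorem \ref{thm:skryabin}, applied to $\bar\La/\mathfrak r$, there is a stable ideal $Q$ with $P+Q=\bar\La$ and $P\cap Q=\mathfrak r$. For large $j$ we get $P^jQ^j=Q^jP^j=0$ and $P^j+Q^j=\bar\La$. So $\bar\La=P^j\oplus Q^j$ is a direct sum of two nonzero stable ideals. The component of $1$ in $P^j$ is then a central coinvariant idempotent different from $0$ and $1$.

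The ring $\Ow$ is henselian, because $F$ is algebraically closed. So this idempotent lifts to an idempotent $z\in\La$. The modules $z\La(1-z)$ and $(1-z)\La z$ are direct summands of $\La$ with zero reduction. They vanish by Nakayama's lemma, and so $z$ is central. Now $\rho(z)$ and $z\ot1$ are commuting idempotents in $\La\ot H$ with the same reduction. Their difference lies in the Jacobson radical and equals its own cube, so it is zero. Thus $z$ is coinvariant. This is impossible, since the coinvariants of $W_F$ form the field $F$.

\emph{Step 3: $\pi$ is a unit.}
Since $\dim P\leq n$, the ideal $P$ is spanned by products of length between $1$ and $n$. By Step 2 and Nakayama's lemma,
\[\La=\sum_{j=1}^n\Ow\pi^jU^j.\]
For $j\le n$ we have $U^j\subseteq C^{2n}$, and so $\tr(U^j)\subseteq\Ow$. Therefore $n=\tr(1)\in\pi\Ow$, and $\pi$ is a unit. It follows that $\La$ contains the image of $C$. By Theorem \ref{thm:cov} it contains the image of $E$, and hence that of $R$. The image of $R$ is thus integral over $\Ow$, and so it lies in $\Ow$.
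\end{proof}

\subsection{Comparison with the basic invariants}
Let $\sigma_g\in S_{2g+1}$ be the permutation for which $m^{2g}L_{\sigma_g}$ sends $x(0)\ot\cdots\ot x(2g)$ to
\[x(0)\,x(2g)\,x(1)\,x(2g-1)\cdots x(g-1)\,x(g+1)\,x(g).\]

\begin{lemma}\label{lem:basic}
Every element of $\tr(C^g)$ is a linear combination of basic invariants with $l=2g$, $\sigma=\sigma_g$ and $f=\ep$.
\end{lemma}
\begin{proof}
Let $a=[h(1),k(1)]\cdots[h(g),k(g)]$ and $l=2g$. Define $\xi=x(0)\ot\cdots\ot x(l)$, with summation understood, by
\begin{align*}
x(0)&=h(1)^{[1]}k(1)^{[1]},\\
x(i)&=k(i)^{[2]}h(i+1)^{[1]}k(i+1)^{[1]}&&(0<i<g),\\
x(g)&=k(g)^{[2]},\\
x(2g+1-i)&=h(i)^{[2]}&&(1\le i\le g).
\end{align*}
Then $m^lL_{\sigma_g}(\xi)=a$. Let $\{b_i\}$ and $\{f^i\}$ be dual bases of $H$ and $H^*$. Using $TM=\mathrm{id}$ repeatedly, starting from the right, we get $\xi=\sum_{\mathbf i}T(b_{i_1},\dots,b_{i_l})(s_{\mathbf i})$, where
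\[s_{\mathbf i}=x(0)A_{f^{i_1}}\big(x(1)A_{f^{i_2}}(\cdots A_{f^{i_l}}(x(l))\cdots)\big).\]
By \eqref{eq:t2}, $s_{\mathbf i}$ is a linear combination of products of legs taken in the order in which they appear in $\xi$. In this order the legs are nested like brackets. By \eqref{eq:t1}, $s_{\mathbf i}$ is therefore a scalar which does not depend on $W$. The maps $T(b_{i_1},\dots,b_{i_l})$ are left $W$-linear for the action on the first factor, and $\sigma_g$ leaves this factor in place. So $\sum_{\mathbf i}s_{\mathbf i}\,m^lL_{\sigma_g}T(b_{i_1},\dots,b_{i_l})$ is right multiplication by $a$. Taking traces proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\m_0$ be a maximal ideal of $R_0$. By Proposition \ref{prop:finite} and Lemma \ref{lem:sep}, exactly one maximal ideal $\m$ of $R$ lies over it. So $R/\m_0R$ is a finite dimensional local algebra. By Proposition \ref{prop:tangent} we have $\m=\m_0+\m^2$, and hence $R/\m_0R=K$. Thus $R=R_0+\m_0R$ for every $\m_0$. Nakayama's lemma, applied to the finite module $R/R_0$, gives $R=R_0$. The assertion about basic invariants follows from Lemma \ref{lem:basic} with $g=2n$.
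\end{proof}

\section{Semisimple Hopf algebras}\label{sec:ss}

Here we prove Theorem \ref{thm:main}(3). Assume that $K$ has characteristic zero, that $H$ is semisimple, and that $4^g>n$. The set $X_H$ is finite by Ocneanu rigidity \cite{ENO}. It is therefore enough to show that $\tr(C^g)$ separates its points.

The regular character of $H$ is a two-sided integral of $H^*$ \cite{LR}, so we may take $\la=\tr_H/n$. The map $M$ intertwines right multiplication by $1\ot w$ with right multiplication by $\rho(w)$. Comparing traces gives $\tr=n\la_W$ on $W$. By \eqref{eq:dual} the trace form is nondegenerate, so $W$ is semisimple.

Let $W$ and $W'$ be cocycle deformations. Give the algebra $\mathcal P=W\ot (W')^{op}$ the coaction $x\ot x'\mapsto x_0\ot x'_0\ot x_1x'_1$, and let $P$ be the space of coinvariants. Right multiplication by an element of $P$ commutes with this coaction. So $P$ is a subalgebra, and the projection $\Pi=A_{\la_1}\ot A_{\la_2}$ onto $P$ is right $P$-linear. By the structure theorem for Hopf modules over the Galois object $W'$ \cite{Schauenburg}, the map
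\[P\ot W'\to\mathcal P,\qquad q\ot w'\mapsto(1\ot w')q,\]
is bijective. Hence $\dim P=n$, and $\mathcal P$ is a free right $P$-module of rank $n$. The form $\phi=\la_W\ot\la_{W'}=\tr_{\mathcal P}/n^2$ therefore restricts to $\tr_P/n$. It satisfies $\phi\Pi=\phi$.

Write $(t^{[1]}\ot t'^{[1]})\ot(t^{[2]}\ot t'^{[2]})=\sum_iu_i\ot v_i\in\mathcal P\ot\mathcal P$, where the legs of the copy $t'$ of $t$ are taken in $W'$. By \eqref{eq:dual} we have $q=\sum_i\phi(u_iq)v_i$ for all $q\in\mathcal P$. For $q\in P$ this gives
\[q=\sum_i\phi(\Pi(u_i)q)\,\Pi(v_i).\]
So $\phi$ is nondegenerate on $P$, with Casimir element $\sum_i\Pi(u_i)\ot\Pi(v_i)$. In particular $P$ is semisimple, say $P\cong\prod_r\mathrm M_{d_r}(K)$. In terms of matrix units, the $r$-th component of the Casimir element is $(n/d_r)\sum_{a,b}e_{ab}\ot e_{ba}$. It follows that
\[z=\sum_{i,j}\Pi(u_i)\Pi(u_j)\Pi(v_i)\Pi(v_j)\]
is the scalar $(n/d_r)^2$ in the $r$-th factor. Thus
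\begin{equation}\label{eq:frob}
Z_g(W,W'):=n^{1-2g}\phi(z^g)=\sum_rd_r^{\,2-2g}.
\end{equation}

By \eqref{eq:t2}, $z$ is a sum of terms $[h,k]\ot w'$, in which $h$, $k$ and $w'\in W'$ do not depend on $W$. So for fixed $W'$, the function $W\mapsto Z_g(W,W')$ belongs to $\tr(C^g)$.

Suppose now that all elements of $\tr(C^g)$ agree on $W$ and $W'$. Then $Z_g(W,W')=Z_g(W',W')$. The latter number is at least $1$, because $x\ot x'\mapsto xx'$ is a character of the algebra $P$ attached to the pair $(W',W')$. If all $d_r$ in \eqref{eq:frob} were at least $2$, we would have
\[Z_g(W,W')\leq4^{-g}\sum_rd_r^2=4^{-g}n<1.\]
So the algebra $P$ attached to $(W,W')$ has a character. By \eqref{eq:t2} and \eqref{eq:t3}, the formula $w\mapsto w_0\ot\tau_{W'}(w_1)$ defines a homomorphism of comodule algebras $W\to P\ot W'$. Composing it with the character gives a homomorphism $W\to W'$, which is an isomorphism by Lemma \ref{lem:simple}. This completes the proof of Theorem \ref{thm:main}.\qed

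\section{Examples}\label{sec:ex}

\subsection{Bosonizations of exterior algebras}
Let $d,r\geq1$, and assume that $2d\neq0$ in $K$. Let $H_{d,r}$ be the pointed Hopf algebra of dimension $n=2^{r+1}d$ generated by a group-like element $\gamma$ and by elements $x_1,\dots,x_r$, with
\[\gamma^{2d}=1,\quad \gamma x_i=-x_i\gamma,\quad x_ix_j+x_jx_i=0,\quad\Delta(x_i)=x_i\ot1+\gamma\ot x_i.\]
The description of its cocycle deformations by Clifford algebras follows a familiar pattern; compare \cite{PV} for $d=1$, and the treatment of the Taft algebras in \cite{Meir}. We include the argument because we need the coordinate ring.

\begin{proposition}\label{prop:veronese}
For $H=H_{d,r}$, the algebra $K[X_H]$ is isomorphic to the subalgebra of $K[q_{ij}:1\le i\le j\le r]$ generated by the monomials of degree $d$.
\end{proposition}
\begin{proof}
For a symmetric matrix $q=(q_{ij})$, let $W_q$ be the algebra generated by $u,v_1,\dots,v_r$ with the relations
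\[u^{2d}=1,\qquad uv_i=-v_iu,\qquad v_iv_j+v_jv_i=2q_{ij}.\]
It is the skew group algebra of $\Z/2d$ over a Clifford algebra, so it has dimension $n$. The formulas
\begin{equation}\label{eq:coaction}
\rho(u)=u\ot\gamma,\qquad\rho(v_i)=v_i\ot1+u\ot x_i
\end{equation}
respect the relations and make $W_q$ a comodule algebra. We have
\[M(u^{-1}\ot u)=1\ot\gamma,\qquad M(u^{-1}\ot v_i-u^{-1}v_i\ot1)=1\ot x_i.\]
The elements $h$ with $1\ot h$ in the image of $M$ form a subalgebra. So $M$ is surjective, and $W_q$ is a cocycle deformation. By \eqref{eq:t3}, its structure tensors depend polynomially on $q$.

Conversely, any $W={}^\alpha H$ contains elements $u\neq0$ and $v_i$ which satisfy \eqref{eq:coaction}. The element $u$ is invertible, by Lemma \ref{lem:simple} applied to $uW$, and $u^{2d}$ is coinvariant. After multiplying $u$ and the $v_i$ by a common scalar we may assume that $u^{2d}=1$. The element $uv_iu^{-1}+v_i$ is coinvariant, and we can make it zero by adding a scalar to $v_i$. The elements $v_iv_j+v_jv_i$ are then coinvariant. So there is a homomorphism $W_q\to W$ for some $q$, and it is an isomorphism by Lemma \ref{lem:simple}.

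The morphism $q\mapsto W_q$ is therefore surjective onto $X_H$, and it embeds $K[X_H]$ in $K[q_{ij}]$. Multiplying $u$ and the $v_i$ by a $2d$-th root of unity $\zeta$ shows that $W_q\cong W_{\zeta^2q}$. So the image involves only monomials of degree divisible by $d$. Finally, put $z_i=-\frac12[x_i,\gamma]\in E$. In $W_q$ we have
\[z_i=u^{-1}v_i,\qquad z_iz_j+z_jz_i=-2q_{ij}u^{-2}.\]
The trace of a product of $d$ elements of the last kind is $n(-2)^d$ times the corresponding monomial in the $q_{ij}$. Hence the image contains all monomials of degree $d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:examples}}
(1) Take $H=H_{d,1}$. Then $n=4d$ and $K[X_H]=K[q^d]$. Regard the family $W_q$ as a free $K[q]$-module, and grade it and $H$ by
\[\deg u=\deg\gamma=0,\qquad\deg v_1=\deg x_1=1,\qquad\deg q=2.\]
The product and the coaction preserve degrees. So $T_h$ raises degrees by at most one, and $A_f$ does not raise them. The basic invariant \eqref{eq:basic} thus has degree at most $l$. Since $\deg q^d=n/2$, it is constant when $l<n/2$. By Lemma \ref{lem:basic}, the functions in $\tr(C^g)$ are also constant when $g<n/4$.

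(2) Take $H=H_{2,2}$. By Proposition \ref{prop:veronese}, $X_H\cong\mathbb A^3/\{\pm1\}$. This variety has dimension $3$, and its tangent space at the origin has dimension $6$.

(3) Let $K^{\Z/p}$ be the Hopf algebra of functions on $\Z/p$, and take $H=H_{1,1}\ot K^{\Z/p}$. Consider the cocycle deformations $W=W_q\ot K^{\Z/p}$, for $q\in K$. They are pairwise non-isomorphic by Proposition \ref{prop:veronese}, since $W_q=\rho^{-1}(W\ot H_{1,1})$. Translations in the second factor are automorphisms of $W$, and they make $W$ a free module over the group algebra of $\Z/p$. The operator in \eqref{eq:basic} commutes with all automorphisms. An endomorphism of such a free module has each diagonal entry repeated $p$ times, so its trace is zero.\qed

\section{Open questions}\label{sec:q}

In characteristic zero, let $\beta(n)$ be the least integer such that the basic invariants with $l\leq\beta(n)$ generate $K[X_H]$ for every $H$ of dimension $n$. We have shown that $\beta(n)\leq4n$ for all $n$, and that $\beta(n)\geq n/2$ when $4$ divides $n$. We have not determined the best constant.

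\begin{question}
Is $\beta(n)\leq n/2$ for all $n$?
\end{question}

When the characteristic divides $n$, Theorem \ref{thm:main} bounds the number of commutators needed to separate points, but not the number needed to generate $K[X_H]$. Our arguments also give no bound for the relations among the generators.

\begin{question}
Is there a polynomial function $g(n)$ such that $K[X_H]$ is generated by $K[X_H]\cap C^{g(n)}$ in every characteristic? Does the algebra $E$ have a presentation on the commutators with relations of degree bounded by a polynomial in $n$?
\end{question}

\end{document}
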